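\documentclass[11pt]{amsart}
\usepackage{fullpage,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{mthm}[theorem]{Main Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{de}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Or}{\mathcal{O}}
\newcommand{\Dis}{\mathrm{Dis}}
\newcommand{\con}{\mathrm{con}}
\newcommand{\Conj}{\mathrm{Conj}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\lmlt}[1]{\mathrm{LMlt}(#1)}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\ld}{\backslash}
\numberwithin{equation}{section}

\begin{document}

\title{Subdirectly irreducible quandles and the finite basis problem}
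\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Quandles, racks, subdirectly irreducible algebras, residually small varieties, finite basis problem.}
\subjclass[2020]{Primary: 08B26, 08B05. Secondary: 57K12, 20N02, 20E10.}

\begin{abstract}
We give a group-theoretic description of all subdirectly irreducible racks and quandles, and we determine which finite racks generate residually small varieties. Each such variety has a finite residual bound and a finite basis of identities. In general, however, the Oates--Powell theorem fails for quandles: the smallest quandle without a finite basis has exactly eight elements.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{rack} is a set $Q$ with binary operations $\ast$ and $\ld$ subject to the identities
\begin{enumerate}
\item $x\ast(y\ast z)\approx(x\ast y)\ast(x\ast z)$,
\item $x\ld(x\ast y)\approx y\approx x\ast(x\ld y)$.
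\end{enumerate}
It is a \emph{quandle} if $x\ast x\approx x$ holds as well, and it is \emph{medial} if it satisfies $(x\ast y)\ast(u\ast v)\approx(x\ast u)\ast(y\ast v)$. The basic example is a subset $D$ of a group which is closed under conjugation, with $x\ast y=xyx^{-1}$. We denote this quandle by $\Conj(D)$. Any set with $x\ast y=y$ is a \emph{projection quandle}. Quandles were introduced as invariants of knots \cite{Joy}, and racks appear in the theory of the Yang--Baxter equation and of pointed Hopf algebras \cite{AG}.

An algebra is \emph{subdirectly irreducible} (SI) if it has a least non-trivial congruence, its \emph{monolith}. By Birkhoff's theorem, the members of a variety are subdirect products of its SI members. This representation is most useful when there are few of the latter. A variety is \emph{residually small} if some cardinal bounds the sizes of its SI members, and it has a \emph{finite residual bound} if some integer does. A finite algebra is \emph{finitely based} if the variety it generates is defined by finitely many identities.

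Earlier results on SI quandles concern special classes. Simple quandles are treated in \cite{AG,J82b}, and finite SI medial quandles which are 2-reductive or involutory in \cite{RR89,R99b}. Jedli\v cka, Pilitowska and Zamojska-Dzienio \cite{JPZ} described all SI medial quandles in terms of SI modules over $\Z[t,t^{-1}]$. Their paper is our starting point. Outside the medial case, non-idempotent SI racks are studied in \cite{JKS,St08}, and SI latin quandles of order $16p$ in \cite{BSp}.

The model for a general theory is provided by finite groups. Every finite group is finitely based, by the theorem of Oates and Powell \cite{OP}. It generates a residually small variety if and only if its Sylow subgroups are abelian, and then the variety has a finite residual bound \cite{Ol,FM}. Freese and McKenzie \cite{FM} extended the second result to congruence modular varieties. For arbitrary finite algebras, residual smallness does not imply a finite residual bound, and the existence of such a bound is undecidable \cite{McK96a,McK96b}. Park's conjecture, surveyed in \cite{W04}, states that a finite algebra of finite type with a finite residual bound is finitely based. It was proved in the congruence distributive and congruence modular cases \cite{Bak,McK87}, and more generally for varieties with a difference term \cite{KSW}. These theorems say nothing about a variety which contains a non-connected quandle, since such a variety contains the two-element projection quandle.

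We obtain the following results, with no assumption of mediality.
\begin{itemize}
\item Apart from the two-element projection quandle, every SI rack, finite or infinite, arises from a group by one of two explicit constructions (Theorem~\ref{thm:si}).
\item A finite rack generates a residually small variety if and only if its subracks satisfy two conditions on their left multiplication groups. The variety then has a finite residual bound, so both properties are decidable (Main Theorem~\ref{thm:rs}).
\item Every such rack is finitely based (Main Theorem~\ref{thm:fb}). In particular, Park's conjecture holds for racks.
\item Every quandle with at most seven elements is finitely based, and there is a quandle with eight elements which is not (Main Theorem~\ref{thm:eight}).
\end{itemize}
We also show that every finite rack lies in a finitely based locally finite variety, and that a finite connected quandle need not be finitely based.

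Several tools are borrowed. The passage between congruences and normal subgroups is that of Bonatto and Stanovsk\'y \cite{BS}. Condition (T2) below and the gluing of many copies of a monolith are modelled on \cite{FM}. The iterated commutator in Lemma~\ref{lem:pigeon} is a form of the chief centralizer law from the proof of the Oates--Powell theorem (see \cite[Chapter 5]{Neu}), and it is used in the spirit of \cite{Bak,McK87}. The obstacle specific to racks is that a variable stands for a generator of a group, so a long product cannot be substituted for it. Sections~\ref{sec:local} and~\ref{sec:fb} overcome this obstacle, and Section~\ref{sec:nfb} exploits it. A comparable restriction on substitutions occurs in Bryant's non-finitely based finite pointed group \cite{Br}.

The plan is as follows. Section~\ref{sec:cong} collects the facts on congruences and identities that we need. In Section~\ref{sec:si} we describe SI racks, and in Section~\ref{sec:rs} we characterize residual smallness. Section~\ref{sec:local} deals with local finiteness, and Section~\ref{sec:fb} with the finite basis theorem. Non-finitely based quandles are constructed in Section~\ref{sec:nfb}, and Section~\ref{sec:small} shows that eight elements are necessary.

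\subsection*{Notation and basic terminology}
In a group we write ${}^gh=ghg^{-1}$ and $[g,h]={}^gh\,h^{-1}$. The normal closure of $g$ is $\ncl g$, the derived subgroup of $G$ is $G'$, and the stabilizer of a point $x$ is $G_x$. A subset closed under conjugation is called \emph{normal}. A group is \emph{monolithic} if it has a least non-trivial normal subgroup, again called the monolith. The dihedral group of order $2k$ is $\D_k$. The equality relation is denoted by $0$.

The \emph{left translations} $L_x\colon y\mapsto x\ast y$ of a rack $Q$ are automorphisms. They form a set $L(Q)$ which generates the \emph{left multiplication group} $\lmlt Q$, and
\begin{equation}\label{eq:conj}
L_{gx}={}^gL_x\qquad\text{for } g\in\lmlt Q,\ x\in Q.
\end{equation}
The \emph{orbits} of $Q$ are those of $\lmlt Q$, and $Q$ is \emph{connected} if it has one orbit. The elements $L_xL_y^{-1}$ are called \emph{displacements}, and they generate the group $\Dis(Q)$. A \emph{section} of $Q$ is a quotient of a subrack. The variety generated by $Q$ is $\V(Q)$.

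\section{Congruences, normal subgroups and laws}\label{sec:cong}

Let $Q$ be a rack and $G=\lmlt Q$. For a congruence $\alpha$ and a normal subgroup $K$ of $G$, put
\[
\Dis_\alpha=\langle L_xL_y^{-1}\mid x\mathrel\alpha y\rangle,\qquad
\Or_K=\{(x,gx)\mid x\in Q,\ g\in K\},\qquad
\con_K=\{(x,y)\mid L_xL_y^{-1}\in K\}.
\]
The relation $\lambda=\con_1$ identifies elements with equal translations, and $Q$ is \emph{faithful} if $\lambda=0$. The following facts are direct consequences of \eqref{eq:conj}; see \cite[Sections 2 and 3]{BS}. We use them without further reference.

\begin{lemma}
\begin{enumerate}
\item $\Or_K\subseteq\con_K$ are congruences, and $\Or_K\neq0$ if $K\neq1$.
\item The groups $\Dis_\alpha$ are exactly the normal subgroups of $G$ generated by displacements. We have $\Or_{\Dis_\alpha}\subseteq\alpha$, and $\Dis_\alpha=1$ if and only if $\alpha\subseteq\lambda$.
\item Every congruence is $G$-invariant, and every $G$-invariant equivalence contained in $\lambda$ is a congruence.
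\item A surjective homomorphism $x\mapsto\bar x$ of racks induces a surjective homomorphism $L_x\mapsto L_{\bar x}$ of their left multiplication groups.
\item $Q$ is medial if and only if $\Dis(Q)$ is abelian.
\end{enumerate}
\end{lemma}

Let $G_x\le K\le C_G(L_x)$. By (3), the sets $gKx$ with $g\in G$, together with the singletons outside $Gx$, are the classes of a congruence. We denote it by $\theta(x,K)$. It contains $(x,gx)$ if and only if $g\in K$.

By a \emph{pair} $(G,D)$ we mean a group with a normal generating subset. A group word is a \emph{law} of the pair if it vanishes whenever its variables take values in $D$. The laws of a rack $Q$ are those of $(\lmlt Q,L(Q))$.

Every rack term is equivalent to a term $w(z)$, where $z$ is a variable and $w$ is a group word whose letters act as left translations. A law $w$ amounts to the identity $w(z)\approx z$ in which $z$ is a new variable. An identity $w(z)\approx w'(z')$ with different variables $z,z'$ forces connectedness. Hence every identity of a non-connected rack is equivalent to one of the form $w(z)\approx z$, where $z$ may occur in $w$.

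Let $Q$ be finite, $\V=\V(Q)$ and $n\ge3$. We write $\V^{(n)}$ for the variety defined by the identities of $Q$ in at most $n$ variables. It consists of the racks whose $n$-generated subracks lie in $\V$, and its members satisfy all laws of $Q$ in fewer than $n$ variables. By a theorem of Birkhoff, $\V^{(n)}$ is finitely based \cite[Section V.4]{BuS}. So $Q$ is finitely based if and only if $\V=\V^{(n)}$ for some $n$.

\section{Subdirectly irreducible racks}\label{sec:si}

We use a case of Joyce's coset construction \cite[Section 7]{Joy}. Let $G$ be a group, $H$ a subgroup, $a\in C_G(H)$, and $Y$ a normal subset of $G$, possibly empty. The group $G$ acts on the disjoint union $G/H\sqcup Y$, by left multiplication on $G/H$ and by conjugation on $Y$. Put $\widehat{gH}={}^ga$, and $\hat y=y$ for $y\in Y$. Let $x\ast x'$ be the image of $x'$ under $\hat x$. This defines a rack $\R(G,H,a,Y)$, which is a quandle if and only if $a\in H$.

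\begin{de}
The quadruple $(G,H,a,Y)$ is \emph{admissible} if
\begin{enumerate}
\item[(S1)] $H$ contains no non-trivial normal subgroup of $G$, and $G$ is generated by $Y$ and the conjugates of $a$;
\item[(S2)] some $c\in C_G(a)\setminus H$ lies in every subgroup $K$ with $H<K\le C_G(a)$, and also in $KH$ for every non-trivial normal subgroup $K$ of $G$.
\end{enumerate}
\end{de}

\begin{theorem}\label{thm:si}
A rack is subdirectly irreducible if and only if it is the two-element projection quandle or it is isomorphic to a rack of one of the following two types:
\begin{enumerate}
\item[(I)] $\Conj(D)$, where $D$ is a normal generating subset of a monolithic group $G$ with trivial centre;
\item[(II)] $\R(G,H,a,Y)$, where $(G,H,a,Y)$ is admissible.
\end{enumerate}
In both cases $G$ is the left multiplication group. The racks of type {\rm I} are faithful, and those of type {\rm II} are not.
\end{theorem}

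\begin{proof}
Every equivalence on a projection quandle is a congruence, so such a quandle is SI exactly when it has two elements. Let $S$ be an SI rack with monolith $\mu$ and with $G=\lmlt S\ne1$.

Suppose that $S$ is faithful. Then $S\cong\Conj(L(S))$, and $Z(G)=1$ by \eqref{eq:conj}. For every normal subgroup $K\neq1$ we have $\mu\subseteq\Or_K\subseteq\con_K$. Hence $1\ne\Dis_\mu\le K$, and $G$ is monolithic.

Suppose that $S$ is not faithful. Then $\mu\subseteq\lambda\cap\Or_G$, so $\mu$ is non-trivial on some orbit $X$. The restriction of $\lambda$ to $S\setminus X$, extended by equality on $X$, is a congruence which does not contain $\mu$. It is therefore $0$, and $x\mapsto L_x$ identifies $S\setminus X$ with a normal subset $Y$ of $G$. If $K$ is the kernel of the action of $G$ on $X$, then $\mu\not\subseteq\Or_K$, so $K=1$. Choose $x\in X$ and $c\in G$ with $x\ne cx$ and $x\mathrel\mu cx$, and put $H=G_x$, $a=L_x$. Then $S\cong\R(G,H,a,Y)$, condition (S1) holds, and $c\in C_G(a)\setminus H$. Condition (S2) follows because $\mu$ is contained in $\theta(x,K)$ for $H<K\le C_G(a)$, and in $\Or_K$ for $1\neq K\trianglelefteq G$.

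Conversely, in both constructions $G$ acts faithfully and is generated by the translations. A rack of type I is thus faithful. If $M$ is the monolith of $G$ and $\alpha\neq0$ is a congruence, then $M\le\Dis_\alpha$, and so $0\neq\Or_M\subseteq\alpha$.

In a rack of type II, the point $x=H$ satisfies $cx\neq x$ and $L_{cx}=L_x$. We show that every congruence $\alpha\ne0$ contains $(x,cx)$. If $\Dis_\alpha\ne1$, this follows from $c\in\Dis_\alpha H$. Otherwise $\alpha\subseteq\lambda$. Distinct elements of $Y$ have distinct translations, so by invariance $x\mathrel\alpha x'$ for some $x'\neq x$. If $x'\in G/H$, then the stabilizer $K$ of the class of $x$ satisfies $H<K\le C_G(a)$, so it contains $c$. If $x'\in Y$, then $x'=a$ is fixed by $c$, and $cx\mathrel\alpha cx'=x'\mathrel\alpha x$.
\end{proof}

\begin{remark}
In type II, $G/H$ is the only orbit on which $\lambda$ is non-trivial. Hence two racks of this type are isomorphic if and only if some isomorphism of the groups matches the sets $Y$ and, up to conjugation, the pairs $(H,a)$. In type I it has to match the sets $D$. The quandles of type II are the quasi-reductive SI quandles in the sense of \cite{JPZ}. For medial quandles, the two types are thus the two cases of \cite[Main Theorem 6.4]{JPZ}.
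\end{remark}

The next notion governs residual smallness.

\begin{de}\label{de:tame}
Let $S$ be an SI rack. If $S$ is of type I and $M$ is the monolith of $G=\lmlt S$, put $\beta=\con_{C_G(M)}$. Otherwise put $\beta=S\times S$. Let $N=\Dis_\beta$. We call $S$ \emph{tame} if $N$ is abelian.
\end{de}

Thus a non-faithful SI rack is tame if and only if it is medial. A faithful one is tame if and only if the displacements which centralize $M$ commute with each other. The symbols $G,M,\beta,N$, and $H,a,c$ in type II, keep this meaning whenever an SI rack $S$ is under discussion. If $S$ is not tame, then $N'\neq1$, and therefore
\begin{equation}\label{eq:wild}
M\le N'\cap Z(N)\quad\text{in type I},\qquad c\in N'H\quad\text{in type II}.
\end{equation}

\begin{example}\label{ex:F}
Let $T$ be the set of transpositions in $\Sym(3)$ and let $H=\langle(1\,2)\rangle$. Then
\[
F=\R(\Sym(3),H,1,T)\qquad\text{and}\qquad F^1=\R(\Sym(3),H,1,T\cup\{1\})
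\]
are SI quandles of type II with six and seven elements. Their displacement group is $\Sym(3)$, so they are not tame.
\end{example}

\section{Residually small varieties}\label{sec:rs}

We first show that a single SI rack which is not tame produces arbitrarily large ones.

\begin{proposition}\label{prop:large}
If an SI rack $S$ is not tame, then $\V(S)$ is not residually small.
\end{proposition}

\begin{proof}
If $S$ is of type I, let $S^+=S$. Choose $1\neq d\in M$ and a point $x$ moved by $d$.

If $S$ is of type II, choose $d\in N'\cap cH$, so that $d\in C_G(a)\setminus H$. Consider the tuple $x=(gH)_{g\in C_G(a)}$ in a power of $S$. Its translation acts as $a$ in every coordinate. So the constant tuples and the $G$-orbit of $x$ form a subrack $S^+$, with left multiplication group $G$ and displacement group $N$. The stabilizer $H_0=G_x$ is normal in $C_G(a)$ and does not contain $d$. We let $\beta$ be the full relation on $S^+$.

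In both cases $S^+\in\V(S)$ and $d\in N'$. Let $I$ be an infinite set. Let $B\le(S^+)^I$ consist of the tuples which are constant outside a finite set and whose entries lie in one $\beta$-class. All projections of $B$ are onto, so $\Gamma=\lmlt B$ is a subgroup of $G^I$. The coordinates of any element of $\Gamma$ are congruent modulo $N$. Comparing two tuples which differ only at $i$, we see that $\Gamma$ contains the copy $N_i$ of $N$ in the $i$-th coordinate. Let $d_i\in N_i'$ be the copy of $d$, and let $u$ be the constant tuple with entry $x$. We claim that there is a congruence $\theta$ of $B$ such that
\begin{equation}\label{eq:glue}
(d_iu,d_ju)\in\theta\quad\text{and}\quad(u,d_iu)\notin\theta\qquad\text{for all }i,j\in I.
\end{equation}

In type I, the group $M$ is abelian. Let $K$ consist of the finitely supported elements of $M^I$ whose coordinates have product $1$. Since $M\le Z(N)$, this is a normal subgroup of $\Gamma$, and it contains every $d_jd_i^{-1}$. If $d_iu=\gamma u$ with $\gamma\in K$, then all coordinates of $\gamma^{-1}d_i$ fix $x$. So does their product $d$, which is false. Hence $\theta=\Or_K$ satisfies \eqref{eq:glue}.

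In type II, let $K$ consist of those $\gamma\in\Gamma$ for which all $\gamma_i$ lie in $\langle d\rangle H_0$, almost all lie in $H_0$, and the product of the cosets $\gamma_iH_0$ is trivial in the cyclic group $\langle d\rangle H_0/H_0$. This subgroup contains $\Gamma_u$ and centralizes $L_u$. It contains every $d_i^{-1}d_j$ but no $d_i$. Hence $\theta=\theta(u,K)$ satisfies \eqref{eq:glue}.

Extend $\theta$ to a congruence which is maximal among those not containing $(u,d_iu)$. By \eqref{eq:glue}, this condition does not depend on $i$. The quotient $\bar B$ is SI, and every $d_i$ acts non-trivially on it. So the images of the groups $N_i$ in $\lmlt{\bar B}$ are non-abelian, and they centralize one another. A non-central element chosen in each of them gives $|I|$ distinct elements of $\lmlt{\bar B}$. As $I$ is infinite, it follows that $|\bar B|\ge|I|$.
\end{proof}

To control the finite members of a variety, we consider two conditions on a finite rack $B$ with $G=\lmlt B$.
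\begin{enumerate}
\item[(T1)] If $x\in B$ and $y\in\Dis(B)'x$, then $y\in\ncl{L_yL_x^{-1}}\,x$.
\item[(T2)] Let $\alpha$ be a congruence and let $U/U_0$ be a chief factor of $G$ with $U\le(\Dis_\alpha)'$. If $\Dis_\alpha$ centralizes $U/U_0$, then $G$ centralizes $U/U_0$.
\end{enumerate}

\begin{lemma}\label{lem:closure}
Each of the conditions {\rm(T1)} and {\rm(T2)} is inherited by quotients and by finite subdirect products.
\end{lemma}

\begin{proof}
Let $\bar B$ be a quotient of $B$. Two points in one orbit of $\Dis(\bar B)'$ lift to two points in one orbit of $\Dis(B)'$, which gives (T1). A normal subgroup $\bar K$ of $\lmlt{\bar B}$ generated by displacements is the image of the normal subgroup $K$ generated by all displacements which map into $\bar K$. A chief factor below $\bar K'$ is $G$-isomorphic to the chief factor formed by the preimages in $K'$. This gives (T2).

Now let $B\le B_1\times B_2$ be subdirect. Let $K_i$ be the kernel of the map from $G$ onto $G_i=\lmlt{B_i}$, so that $K_1\cap K_2=1$.

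For (T1), let $y\in\Dis(B)'x$ and $K=\ncl{L_yL_x^{-1}}$. Note that $K\le\Dis(B)'$ by \eqref{eq:conj}. By (T1) in $B_1$, some $y'\in Ky$ has the same first coordinate as $x$. Then $y'\in\Dis(B)'x$ and $\ncl{L_{y'}L_x^{-1}}\le K\cap K_1$. By (T1) in $B_2$, an element of this normal closure moves $y'$ to a point with the same second coordinate as $x$. It does not change the first coordinate. Hence $x\in Ky$.

For (T2), let $U/U_0$ be a chief factor below $(\Dis_\alpha)'$ which is centralized by $\Dis_\alpha$. If $UK_1\ne U_0K_1$, it is $G$-isomorphic to its image in $G_1$. Otherwise it is $G$-isomorphic to $(U\cap K_1)/(U_0\cap K_1)$, which maps isomorphically onto a chief factor of $G_2$. In either case we obtain a chief factor of some $G_i$ to which (T2) applies, with the image of $\Dis_\alpha$ in place of $\Dis_\alpha$. So $U/U_0$ is central.
\end{proof}

\begin{lemma}\label{lem:T}
A finite rack $B$ satisfies {\rm(T1)} and {\rm(T2)} if and only if all its SI quotients are tame.
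\end{lemma}

\begin{proof}
By \eqref{eq:wild}, a finite SI rack which is not tame violates (T2) if it is of type I. If it is of type II, it violates (T1) at the points $H$ and $cH$. So one implication follows from Lemma~\ref{lem:closure}.

Suppose that (T1) fails for $x$ and $y$, and put $K=\ncl{L_yL_x^{-1}}$. Extend $\Or_K$ to a congruence which is maximal among those not containing $(x,y)$. The quotient is SI. In it, the images of $x$ and $y$ are distinct, have equal translations, and lie in one orbit of the image of $\Dis(B)'$. So the quotient is neither faithful nor medial, and it is not tame.

Suppose that (T2) fails for $\alpha$ and $U/U_0$. Let $K\ge U_0$ be maximal among the normal subgroups of $G$ not containing $U$. Then $G/K$ is monolithic. Its monolith $UK/K$ is $G$-isomorphic to $U/U_0$, hence non-central, and so $Z(G/K)=1$. The image of $L(B)$ in $G/K$ is therefore a quotient of $B$ of type I. The image of $\Dis_\alpha$ is generated by displacements which centralize the monolith, and its derived subgroup contains the monolith. So this quotient is not tame.
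\end{proof}

From here to the end of Section~\ref{sec:fb}, $Q$ is a finite rack with $q\geq2$ elements, $\V=\V(Q)$, and
\[
e=q!,\qquad f(k)=e^{q^k},\qquad m=e^{f(q)},\qquad b=2mf(q),\qquad r=\tbinom{q+1}{2},\qquad s=3\cdot2^r.
\]
The words $x^e$ and $(xy^{-1})^e$ are laws of $Q$. Suppose that a pair $(G,D)$ satisfies the laws of $Q$ in $k$ variables. Then a subgroup generated by at most $k$ elements of $D$ is a homomorphic image of a subgroup of $\lmlt Q^{q^k}$, so its order is at most $f(k)$. The same applies to the quotients of the pair.

The \emph{length} of $g\in G$ is the least number of factors from $D\cup D^{-1}$ with product $g$. It is invariant under conjugation. We say that $(G,D)$ has \emph{$\ell$-short conjugators} if the following holds for all $u,v$ of length at most $s$: if $u$ commutes with ${}^gv$ for every $g$ of length at most $\ell$, then it does so for every $g\in G$.

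\begin{lemma}\label{lem:pigeon}
Let $(G,D)$ be a pair with $G\ne1$. Suppose that it satisfies all laws of $Q$, or that it has $\ell$-short conjugators and satisfies the laws of $Q$ in $q+1+r\ell$ variables. Then for any $x_0,\dots,x_q\in D$ there are $i<j$ such that $x_ix_j^{-1}$ centralizes a non-trivial normal subgroup of $G$.
\end{lemma}

\begin{proof}
Suppose not, and list the elements $x_ix_j^{-1}$ with $i<j$ as $v_1,\dots,v_r$. Put $u_1=v_1\ne1$. Given $u_{k-1}\neq1$, the element $v_k$ does not centralize $\ncl{u_{k-1}}$. So there is $g_k\in G$ with
\[
u_k=[u_{k-1},{}^{g_k}v_k]\neq1.
\]
By induction, $u_k$ has length at most $3\cdot2^k-4\le s$. Under the second hypothesis we may therefore take every $g_k$ of length at most $\ell$.

Regard $u_r$ as a word whose variables are $x_0,\dots,x_q$ and the letters of the $g_k$. It is a law of $Q$, because any $q+1$ elements of $L(Q)$ include two equal ones. Under either hypothesis this law holds in $(G,D)$, which contradicts $u_r\ne1$.
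\end{proof}

If Lemma~\ref{lem:pigeon} applies to the pair of an SI rack of type I, it shows that $\beta$ has at most $q$ classes. For the other SI racks $\beta$ has one class.

\begin{lemma}\label{lem:size}
Let $S$ be an SI rack which satisfies the laws of $Q$ in $q$ variables, and suppose that $\beta$ has at most $q$ classes. Put $\zeta=\con_{Z(N)}$. Then $|\Dis_\zeta|\le m$. If $S$ is tame, then $|S|\le b$.
\end{lemma}

\begin{proof}
We may assume that $S$ is of type I or II. The group $G/N$ is generated by the images of at most $q$ translations, so $|G/N|\le f(q)$. The group $A=\Dis_\zeta$ lies in $Z(N)$ and is generated by displacements. It is thus a $G/N$-module of exponent dividing $e$.

Suppose that $A\ne1$. We claim that some $d\neq1$ lies in all its non-trivial submodules. In type I any $1\ne d\in M$ will do. In type II we have $G=N\langle a\rangle$, so $Z(N)\cap H$ is central in $G$, and it is trivial by (S1). Hence $A$ has at most one element in $cH$. By (S2), every non-trivial submodule contains such an element, which proves the claim.

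Choose a homomorphism $\chi\colon A\to\Z_e$ with $\chi(d)\ne0$. The kernel of the map $x\mapsto(\chi({}^gx))_{g\in G/N}$ is a submodule which does not contain $d$. So the map is injective, and $|A|\le e^{f(q)}=m$.

If $S$ is tame, then $A=N$. Hence $|G|\le mf(q)$, and $|S|\le2|G|\le b$ by Theorem~\ref{thm:si}.
\end{proof}

\begin{mthm}\label{thm:rs}
For a finite rack $Q$ the following are equivalent.
\begin{enumerate}
\item $\V(Q)$ is residually small.
\item Every SI member of $\V(Q)$ has at most $b$ elements.
\item Every SI section of $Q$ is tame.
\item Every subrack of $Q$ satisfies {\rm(T1)} and {\rm(T2)}.
\end{enumerate}
In particular, it is decidable whether a finite rack generates a residually small variety.
\end{mthm}

\begin{proof}
Clearly (2) implies (1). Proposition~\ref{prop:large} shows that (1) implies (3), and Lemma~\ref{lem:T} shows that (3) implies (4).

Assume (4). A finite member of $\V$ is a quotient of a finite subdirect product of subracks of $Q$, so it satisfies (T1) and (T2) by Lemma~\ref{lem:closure}. Thus every finite SI member of $\V$ is tame. By Lemmas~\ref{lem:pigeon} and~\ref{lem:size}, it has at most $b$ elements. Finally, a locally finite variety with finitely many finite SI members has no infinite one, by Quackenbush's theorem \cite{Qu}. This proves (2).
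\end{proof}

\begin{example}\label{ex:transp}
Every finite medial rack satisfies (3). For a non-medial family, let $T_k$ be the conjugation quandle of all transpositions in $\Sym(k)$. A subquandle of $T_k$ is the edge set of a disjoint union of complete graphs. So it is a subdirect product of quandles of the form $T_j$ or $\Conj(T_j\cup\{1\})$. For $j\le2$ these are projection quandles. For $j\ge3$ their left multiplication group is $\Sym(j)$, and (T2) is immediate from the list of its normal subgroups.

For distinct transpositions $x,y$, the group $\ncl{yx^{-1}}$ is the alternating group, which is transitive on $T_j$. The only exception occurs when $j=4$ and $x,y$ are disjoint. The group is then the Klein group, which interchanges $x$ and $y$. So (T1) holds too. Thus $\V(T_k)$ has a finite residual bound for every $k$, although the variety of groups generated by $\Sym(k)$ is not residually small for $k\ge4$.
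\end{example}

\section{Local finiteness}\label{sec:local}

In $\V^{(n)}$ only words with few letters are under control. The next lemma allows us to apply Lemma~\ref{lem:pigeon} nevertheless. A group of nilpotency class $0$ is understood to be trivial.

\begin{lemma}\label{lem:short}
Let $(G,D)$ be a pair, $\ell\ge1$, $\nu\ge0$ and $k=(\nu+1)(2s+\ell+1)$. Suppose that every subgroup $P$ generated by at most $k$ elements of $D$ has a normal subgroup $R(P)$, nilpotent of class at most $\nu$, such that $P/R(P)$ is a subdirect product of groups of order at most $\ell$. Suppose also that either $\nu=0$ or $G$ has no non-trivial abelian normal subgroup. Then $(G,D)$ has $\ell$-short conjugators.
\end{lemma}

\begin{proof}
Call $(u,v)$ \emph{separated} if $u$ and $v$ have length at most $s$ and $[u,{}^gv]=1$ for all $g$ of length at most $\ell$. This property is invariant under simultaneous conjugation. Let $(u,v)$ be separated, let $h$ have length at most $\ell+1$, and put $w=[u,{}^hv]$. We show that $w=1$.

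Take conjugates $w_0,\dots,w_\nu$ of $w$. They have the form $w_i=[u_i,{}^{h_i}v_i]$, where $(u_i,v_i)$ is separated and $h_i$ has length at most $\ell+1$. Let $P$ be generated by the at most $k$ elements of $D$ needed to write all $u_i,v_i,h_i$. In a quotient of $P$ of order at most $\ell$, the element $h_i$ has the same image as some element of $P$ of length at most $\ell$. So $w_i$ vanishes in every such quotient, and $w_i\in R(P)$.

It follows that the left-normed commutator of $w_0,\dots,w_\nu$ is trivial. The conjugates were arbitrary, so $\ncl w$ is nilpotent of class at most $\nu$. Under either assumption, $w=1$.

Consequently $(u,{}^yv)$ is separated for every $y\in D\cup D^{-1}$. By induction, $(u,{}^gv)$ is separated for every $g\in G$, and in particular $[u,{}^gv]=1$.
\end{proof}

\begin{theorem}\label{thm:locfin}
For every finite rack $Q$, the variety $\V^{(n)}$ is locally finite for all sufficiently large $n$. Thus no finite rack is inherently non-finitely based.
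\end{theorem}

\begin{proof}
Let $S\in\V^{(n)}$ be finitely generated. Then $S$ has finitely many orbits and $\lmlt S$ is finitely generated. It suffices to show that this group is finite. Suppose it is not. Subgroups of finite index are finitely generated, so by Zorn's lemma it has an infinite quotient $G$ in which every non-trivial normal subgroup has finite index. Let $D$ be the image of $L(S)$. The pair $(G,D)$ satisfies the laws of $Q$ in $n-1$ variables.

Suppose that $G$ has a non-trivial abelian normal subgroup $A$. It is infinite and finitely generated, so after passing to a power we may assume that it is torsion-free. For $g\in A$ and $x\in D$, the element $[g,x]={}^gx\,x^{-1}$ of $A$ has order dividing $e$, so it is trivial. Thus $A$ is central, and $G'$ is finite by Schur's theorem. The group $G/G'$ is generated by finitely many elements of finite order. Hence $G$ is finite, a contradiction.

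So $G$ has no non-trivial abelian normal subgroup. We apply Lemma~\ref{lem:short} with $\nu=\ell=e$, taking $n>k$. Each of the groups $P$ is a homomorphic image of a subgroup of a finite power of $\lmlt Q$. Hence its Sylow subgroups have class at most $e$. By the Jordan--H\"older theorem, each of its chief factors is isomorphic, together with the action on it, to a chief factor of a subgroup of $\lmlt Q$. So the centralizer of a chief factor has index at most $e$ in $P$. The intersection of these centralizers is the Fitting subgroup, which we take as $R(P)$. Thus $(G,D)$ has $e$-short conjugators, and Lemma~\ref{lem:pigeon} applies if $n>q+1+re$.

Let $K\ne1$ be a normal subgroup of $G$. Then $K\cap C_G(K)$ is abelian and normal, hence trivial. As $K$ has finite index, $C_G(K)$ is a finite normal subgroup, so it is trivial as well. Lemma~\ref{lem:pigeon} now says that $|D|\le q$. Hence $|G|\le f(q)$, a contradiction.
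\end{proof}

\section{The finite basis theorem}\label{sec:fb}

\begin{mthm}\label{thm:fb}
A finite rack which generates a residually small variety is finitely based.
\end{mthm}

\begin{proof}
By Theorem~\ref{thm:rs} and Lemma~\ref{lem:closure}, the SI members of $\V$ have at most $b$ elements, and the finite members of $\V$ satisfy (T1) and (T2). Put $\ell=b!$ and $t=\max(m,f(bq))$. Choose $n$ such that $\V^{(n)}$ is locally finite and
\[
n>\max(2s+\ell+1,\ q+1+r\ell,\ bq,\ 4t+q).
\]
Suppose that $\V^{(n)}\ne\V$. Then there is a finite rack $S\in\V^{(n)}\setminus\V$, and we take one of least size. All its proper quotients lie in $\V$, so $S$ is SI. Clearly $|S|>n>b$. We use the notation of Definition~\ref{de:tame}.

\smallskip
\emph{Step 1: $\beta$ has at most $q$ classes, and $S$ is not tame.}
Let $Y\subseteq S$ have at most $2s+\ell+1$ elements, and let $P=\langle L_y\mid y\in Y\rangle$. For each $z\in S$, the subrack generated by $Y\cup\{z\}$ lies in $\V$. So it is a subdirect product of racks with at most $b$ elements. The actions of $P$ on all these racks separate the elements of $P$. Hence $P$ is a subdirect product of groups of order at most $\ell$.

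By Lemma~\ref{lem:short} with $\nu=0$, the pair $(G,L(S))$ has $\ell$-short conjugators. By Lemma~\ref{lem:pigeon}, $\beta$ has at most $q$ classes. Since $|S|>b$, Lemma~\ref{lem:size} shows that $S$ is not tame.

\smallskip
Call $L_xL_y^{-1}$ a \emph{$\beta$-displacement} if $x\mathrel\beta y$.

\emph{Step 2: some non-trivial commutator of two $\beta$-displacements has at most $t$ conjugates in $G$.}
Let $\zeta=\con_{Z(N)}$ and $A=\Dis_\zeta$. By Lemma~\ref{lem:size}, $|A|\le m$. We have $\zeta\ne0$, since $\zeta$ contains $\Or_M$ in type I and $\lambda$ in type II. Moreover $\zeta\subseteq\beta$, and the inclusion is strict because $N$ is not abelian.

Choose a congruence $\gamma\subseteq\beta$ which covers $\zeta$. Let $\delta_0\supseteq\zeta$ be maximal among the congruences not containing $\gamma$. Then $\gamma\cap\delta_0=\zeta$. The rack $S/\delta_0$ is SI and lies in $\V$, so it has at most $b$ elements. Therefore $\delta=\delta_0\cap\beta$ has at most $bq$ classes, and $\Dis_\delta$ has index at most $f(bq)$ in $G$. There are two cases.

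Case 1. The groups $\Dis_\gamma$ and $\Dis_\delta$ do not commute. Let $w\ne1$ be the commutator of a generating displacement of the first with one of the second. It lies in both groups. Hence, for every $z\in S$, we have $(wz,z)\in\gamma\cap\delta=\zeta$, and so
\[
[w,L_z]=L_{wz}L_z^{-1}\in A.
\]
Thus $w$ is central modulo $A$, and it has at most $m$ conjugates.

Case 2. The groups $\Dis_\gamma$ and $\Dis_\delta$ commute. Since $\gamma\not\subseteq\zeta$, some generating displacement of $\Dis_\gamma$ is not central in $N$. Its commutator $w$ with a suitable $\beta$-displacement is non-trivial. As $w\in\Dis_\gamma$, it is centralized by $\Dis_\delta$, and it has at most $f(bq)$ conjugates.

\smallskip
\emph{Step 3: a small subrack violates {\rm(T1)} or {\rm(T2)}.}
Conjugates of $\beta$-displacements are $\beta$-displacements. So the normal subgroup $U=\ncl w\ne1$ is generated, as a group, by at most $t$ commutators of $\beta$-displacements. Let $B$ be the subrack generated by the at most $4t$ elements of $S$ which occur in these commutators, together with a transversal of $\beta$. In type II we take the point $H$ as the transversal. Then $B$ is $n$-generated, so it lies in $\V$ and satisfies (T1) and (T2).

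Put $P=\langle L_x\mid x\in B\rangle\le G$, and let $N_B$ be generated by the $\beta$-displacements of elements of $B$. Then $U\le N_B'$. Restriction to $B$ maps $P$ onto $\lmlt B$, and it maps $N_B$ onto the group $\Dis_\alpha$ of $B$, where $\alpha=\beta|_B$.

In type II, condition (S2) gives $cH\in UH$. So $H$ and $cH$ are distinct points of $B$ which have equal translations and lie in one orbit of $\Dis(B)'$. This contradicts (T1).

In type I we have $M\le U\le N_B'$, and $N_B$ centralizes $M$. Since $B$ meets every $\beta$-class, $PN=G$. As $N$ centralizes $M$, it follows that $M$ is a non-central minimal normal subgroup of $P$. The kernel of the restriction to $B$ is central in $P$ by \eqref{eq:conj}, so it meets $M$ trivially. The image of $M$ is therefore a non-central minimal normal subgroup of $\lmlt B$, contained in $(\Dis_\alpha)'$ and centralized by $\Dis_\alpha$. This contradicts (T2).

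Hence $\V=\V^{(n)}$.
\end{proof}

For instance, all the transposition quandles of Example~\ref{ex:transp} are finitely based.

\section{Non-finitely based quandles}\label{sec:nfb}

Let $p$ be an odd prime, and let $\D_p$ act naturally on a set $\Omega$ of $p$ points. On $E_p=(\D_p\setminus\{1\})\sqcup\Omega$ define
\[
g\ast h=ghg^{-1},\qquad g\ast i=g(i),\qquad i\ast x=x
\]
for $g,h\in\D_p\setminus\{1\}$, $i\in\Omega$ and $x\in E_p$. This is a non-connected quandle with $3p-1$ elements and with $L(E_p)=\D_p$. In particular, $E_3$ consists of the five non-identity permutations of three points and of the three points themselves.

For $j,k\ge1$ consider the identity
\begin{equation}\tag{$\varepsilon_{j,k}$}
L_z^{\,j}L_{y_1}\cdots L_{y_k}(z)\approx L_{y_1}\cdots L_{y_k}(z).
\end{equation}
The quandle $E_p$ satisfies $(\varepsilon_{2,k})$ for every $k$. Indeed, $L_z^2=1$ unless $z$ is a rotation, and a rotation commutes with its conjugates.

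Fix $k\geq1$. Let $A=\Z_2^k$, with basis $a_1,\dots,a_k$, and put $\mathbf 1=a_1+\dots+a_k$. Let $U$ be the group of functions $A\to\Z_p$, and let $\delta_v\in U$ be the indicator function of $v\in A$. In the wreath product $G=U\rtimes A$ take $H=\{u\in U\mid u(0)=0\}$, and let $Y$ be the set of all conjugates of $a_1,\dots,a_k$. Since $\delta_{\mathbf1}\in H$, the rack
\[
B_k=\R(G,H,\delta_{\mathbf1},Y)
\]
is a quandle. If $\bar g$ denotes the image of $g\in G$ in $A$, then ${}^g\delta_{\mathbf1}=\delta_{\mathbf1+\bar g}$. Hence, for $p\nmid j$,
\begin{equation}\label{eq:ones}
{}^g\delta_{\mathbf1}^{\,j}\in H\quad\Longleftrightarrow\quad\bar g\ne\mathbf1.
\end{equation}
The $A$-module $U$ is a direct sum of one-dimensional modules, so $G$ embeds into a power of $\D_p$.

\begin{lemma}\label{lem:Bk}
The quandle $B_k$ satisfies every identity of $E_p$ in at most $k$ variables. It does not satisfy $(\varepsilon_{j,k})$ if $p\nmid j$.
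\end{lemma}

\begin{proof}
For the second statement, take $z=H$ and $y_i=a_i$, and use \eqref{eq:ones}.

Let $w(z)\approx z$ be an identity of $E_p$ in at most $k$ variables, and let $w_0$ be obtained from $w$ by deleting all occurrences of $z$. We claim that $[w,z]$ and $w_0$ vanish identically on the group $\D_p$. For $[w,z]$ this follows from \eqref{eq:conj} and $L(E_p)=\D_p$. For $w_0$, fix the values of the other variables and let $z$ run through $\Omega$. Then $L_z=1$, so the value of $w_0$ fixes every point of $\Omega$ and is trivial. It follows that both words vanish identically on $G$.

Now assign to each variable a value $x\in B_k$, and evaluate $w$ in $G$ at the corresponding elements $\hat x$. Let $g$ be the result. If $z\in Y$, then $g$ commutes with $z$, which means that $g$ fixes $z$.

If $z\in G/H$, then after applying an automorphism from $G$ we may assume that $z=H$. Let $P\le G$ be generated by the elements $\hat x$ of the assignment. Since $w_0$ vanishes, $g$ lies in the normal closure of $\hat z=\delta_{\mathbf1}$ in $P$. At most $k-1$ variables have values in $Y$, and the remaining elements $\hat x$ lie in $U$. So the image of $P$ in $A$ is generated by fewer than $k$ basis vectors, and it does not contain $\mathbf1$. By \eqref{eq:ones}, the normal closure lies in $H$. Hence $g$ fixes $z$.
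\end{proof}

\begin{theorem}\label{thm:nfb}
A variety of quandles is not finitely based if it contains $E_p$ and, for some $j$ prime to $p$, satisfies $(\varepsilon_{j,k})$ for all $k$. In particular, $E_p$ is not finitely based.
\end{theorem}

\begin{proof}
A finite basis would involve at most $k$ variables for some $k$. By Lemma~\ref{lem:Bk} it would hold in $B_k$, which does not belong to the variety.
\end{proof}

\begin{corollary}
Every finite quandle $Q$ embeds into a finite quandle which is not finitely based.
\end{corollary}

\begin{proof}
Put $j=2|\lmlt Q|$, choose $p\nmid j$, and apply Theorem~\ref{thm:nfb} to $\V(Q\times E_p)$.
\end{proof}

Connectedness does not restore the finite basis property.

\begin{proposition}
There is a finite connected quandle which is not finitely based.
\end{proposition}

\begin{proof}
The orbits of $E_3$ are the set $T$ of transpositions, the set $C$ of $3$-cycles, and $\Omega$. Let $J\le E_3^3$ be the union of $T\times C\times\Omega$ and its two cyclic shifts. It projects onto $E_3$. The group $W=\Sym(3)\wr\Z_3$ acts faithfully and transitively on $J$ by automorphisms. Fix $x\in J$. Then $L_x$ is a central element of $W_x$, and it maps to the involution of $W/W'\cong\Z_6$.

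Let $G=W^{\Z_5}\rtimes\D_5$, and let $\sigma\in\D_5$ be the reflection $i\mapsto-i$. Let $a$ be the product of $\sigma$ and the copy of $L_x$ in coordinate $0$. Put
\[
H=\{h\in W^{\Z_5}\mid h_0\in W_x,\ h_1=h_{-1},\ h_2=h_{-2}\}\,\langle\sigma\rangle,\qquad Q=\R(G,H,a,\emptyset).
\]
Then $a\in Z(H)$, so $Q$ is a quandle.

The group $\ncl a$ maps onto $\D_5$. For each $g\in W$ it contains the tuple with entries $g$ and $g^{-1}$ in coordinates $1$ and $-1$, and also all conjugates of this tuple. So it contains the kernel of the product map $W^{\Z_5}\to W/W'$. Under this map the image of $H\cap W^{\Z_5}$ contains the involution and all squares, so it is the whole of $W/W'$. Hence $\ncl aH=G$, and $Q$ is connected.

The quandle $Q$ maps onto $\D_5/\langle\sigma\rangle$, which is $\Z_5$ with $y\ast z=2y-z$. The map $hH\mapsto(h_0x,\,h_1h_{-1}^{-1},\,h_2h_{-2}^{-1})$ identifies the fibre over $0$ with $J\times W\times W$, where $W$ carries the operation $g\ast g'=gg'^{-1}g$. All translations of this last quandle have order at most $2$, and all fibres are isomorphic. So the fibres satisfy every $(\varepsilon_{2,k})$, and $E_3\in\V(Q)$.

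Let $\tau(y,z)=(L_zL_y^{-1})^{18}(y)$. In $\Z_5$ we have $\tau(y,z)=y+36(z-y)=z$. So in $Q$ the element $\tau(y,z)$ lies in the fibre of $z$, and $Q$ satisfies the identity obtained from $(\varepsilon_{2,k})$ by substituting $\tau(y_i,z)$ for each $y_i$. For $p=3$ the group $\lmlt{B_k}$ has exponent dividing $6$, so $\tau(y,z)=y$ in $B_k$. Therefore $B_k\notin\V(Q)$ for every $k$, and we conclude as in Theorem~\ref{thm:nfb}.
\end{proof}

\section{Quandles with at most seven elements}\label{sec:small}

Theorem~\ref{thm:fb} leaves only a few small quandles to be examined. The first lemma uses Higman's argument of deleting variables \cite[Chapter 3]{Neu}.

\begin{lemma}\label{lem:nilp}
A finite quandle $Q$ with a nilpotent left multiplication group is finitely based.
\end{lemma}

\begin{proof}
If $Q$ is connected, then $\lmlt Q$ has a cyclic abelianization, so it is cyclic and $|Q|=1$. Assume that $Q$ is not connected, and let $\nu\geq1$ bound the class of $\lmlt Q$. The members of $\V^{(\nu+2)}$ also have left multiplication groups of class at most $\nu$, since this can be tested on commutators of generators. We show that they satisfy every identity $w(z)\approx z$ of $Q$ in variables $z,y_1,\dots,y_k$. We use induction on $k$, the case $k\le\nu$ being clear.

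Let $k>\nu$. Let $\pi_i$ be the endomorphism of the free group which sends $y_i$ to $z$ and fixes the other variables. The $\pi_i$ are commuting idempotents. Put $w_0=w$ and $w_i=w_{i-1}\pi_i(w_{i-1})^{-1}$. Then $w_k$ is killed by every $\pi_i$. With respect to the basis $z,y_1z^{-1},\dots,y_kz^{-1}$, the map $\pi_i$ deletes $y_iz^{-1}$. So every non-constant monomial in the Magnus expansion of $w_k$ involves all these $k$ generators, and $w_k$ lies in the $k$-th term of the lower central series. Hence $w_k$ is a law of $\V^{(\nu+2)}$.

On the other hand, $w_k=wv$, where $v$ is a product of words obtained from $w^{\pm1}$ by applying at least one $\pi_i$. By the induction hypothesis, each of these words fixes $z$. Hence so does $w$.
\end{proof}

\begin{lemma}\label{lem:F}
The quandles $F$ and $F^1$ of Example~\ref{ex:F} both generate the variety of quandles defined by the laws
\[
x^2,\qquad[x,y]^3,\qquad[[x,y],[u,v]].
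\]
\end{lemma}

\begin{proof}
Both quandles satisfy these laws, and $F\le F^1$. So it suffices to show that an identity $w(z)\approx z$ of $F$ holds in every finitely generated quandle $B$ satisfying the laws.

Let $G=\lmlt B$. The group $G'$ is generated by commutators of translations, so it is an elementary abelian $3$-group, and $G/G'$ is an elementary abelian $2$-group. Thus $G$ is finite and $G=G'\rtimes A$ for any Sylow $2$-subgroup $A$. Diagonalizing the action of $A$, we embed $G$ into a power of $\Sym(3)$. All coordinates of the translations then lie in $T\cup\{1\}=L(F)$.

As in Lemma~\ref{lem:Bk}, the words $[w,z]$ and $w_0$ vanish on $T\cup\{1\}$. So they are laws of $B$. Hence any value $g$ of $w$ commutes with $L_z$ and lies in $\ncl{L_z}$. Choosing $A$ to contain $L_z$, we see that $\ncl{L_z}=[G',L_z]\langle L_z\rangle$ and that $L_z$ inverts the $3$-group $[G',L_z]$. It follows that $g\in\langle L_z\rangle$, so $g$ fixes $z$.
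\end{proof}

In particular, the converse of Theorem~\ref{thm:fb} is false.

\begin{lemma}\label{lem:seven}
Let $S$ be an SI quandle with at most seven elements which is not tame. Then $S$ is isomorphic to $F$ or $F^1$, or else $|S|=7$ and $\lmlt S\cong\D_4$.
\end{lemma}

\begin{proof}
Suppose that $S$ is of type I. Then $M\le N'\cap Z(N)$ is a $p$-group, contained in a Sylow $p$-subgroup $P$ of $N$. The transfer $N\to P/P'$ kills $N'$ and sends $g\in M$ to $g^{|N:P|}P'$. Hence $M\le P'$. But a subgroup of $\Sym(7)$ of prime power order has a derived subgroup of order at most $2$. So $M$ is central in $G$, which is impossible.

Thus $S=\R(G,H,a,Y)$ is of type II, with $a\in H$. The group $G$ is non-abelian and acts faithfully and transitively on $X=G/H$, so $|X|\ge3$. Let $C$ be the conjugacy class of $a$. By (S2), $|C|$ is a proper divisor of $|X|$.

We need an observation. The elements of a normal subset of size at most $2$ commute. Suppose that $G$ is generated by central elements and a normal subset $\{x,y,z\}$. Since $G$ is non-abelian, each of $x,y,z$ interchanges the other two by conjugation. So $x^2=y^2=z^2$ is central, and $(xy)^3=(xyx)(yxy)=z^2x^2y^2=y^6$. Hence $xy^{-1}$ has order $3$, and it is inverted by $x$ and $y$. It therefore generates a normal subgroup of order $3$, which permutes $x,y,z$ cyclically.

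Case 1. Let $|C|=1$. Then $a=1$ by (S1), so $Y$ generates $G$ and $|Y|\in\{3,4\}$. If $|Y|=4$, then $|X|=3$. If $|Y|=3$, then $G$ has a normal subgroup of order $3$, so $3$ divides $|X|$, and again $|X|=3$. Thus $G=\Sym(3)$, and $Y$ is $T$ or $T\cup\{1\}$. This gives $F$ and $F^1$.

Case 2. Let $|C|>1$ and $|X|=4$. Then $H<C_G(a)<G$, so $G$ is imprimitive and $G\cong\D_4$. The set $Y$ contains a non-central class other than $C$. If it contained nothing else, $\Dis(S)$ would be a proper subgroup of $G$, hence abelian. So $|S|=7$.

Case 3. Let $|C|>1$ and $|X|=6$. Then $|Y|\le1$, so $Y$ is central and $|C|=3$. By the observation, $G$ has a normal subgroup $K\ne1$ with $K\cap C_G(a)=1$. Then $KH\cap C_G(a)=H$, contrary to (S2).
\end{proof}

\begin{mthm}\label{thm:eight}
Every quandle with at most seven elements is finitely based. The eight-element quandle $E_3$ is not finitely based.
\end{mthm}

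\begin{proof}
The second statement is part of Theorem~\ref{thm:nfb}. Let $|Q|\le7$. By Theorems~\ref{thm:rs} and~\ref{thm:fb}, we may assume that $Q$ has an SI section $S$ which is not tame. If $|S|=7$, then $Q\cong S$, and Lemmas~\ref{lem:nilp}, \ref{lem:F} and~\ref{lem:seven} apply.

Otherwise $S\cong F$, so some subquandle $B$ of $Q$ maps onto $F$. Fibres over points of one orbit have equal sizes, and both orbits of $F$ have three elements. So $3$ divides $|B|$, and $B\cong F$. Hence $Q=F$ or $Q=F\cup\{z\}$.

In the latter case $z$ is fixed by all translations, so $L_z$ is central in $\lmlt Q$. Each transposition is determined, as an element of $F$, by its translation. Hence $L_z$ fixes the transpositions. It permutes the three remaining points of $F$ and centralizes the symmetric group on them, so $L_z=1$. Thus $Q\cong F^1$. In both cases $Q$ is finitely based by Lemma~\ref{lem:F}.
\end{proof}

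The quandles $F$ and $E_3$ show that both answers to the finite basis question occur among varieties which are not residually small. We have no criterion which separates them. In particular, we do not know whether every finite latin quandle is finitely based.

\end{document}
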